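\documentclass[a4paper]{amsart}
\usepackage[a4paper,margin=2.5cm,includefoot]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\fh}{\mathfrak h}
\newcommand{\sfc}{\mathsf c}
\newcommand{\sfg}{\mathsf g}
\newcommand{\dd}{\mathsf d}
\newcommand{\dG}{\dd\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\chr}{\mathbf 1}
\newcommand{\Pc}{\mathsf P_{\!*}}
\newcommand{\Hr}{H_{\kappa,\Lambda}}
\newcommand{\Er}{E_{\kappa,\Lambda}}
\DeclareMathOperator{\Exp}{Exp}

\title[A Short Proof of the Lower Bound on the Critical Momentum]
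{A Short Proof of the Lower Bound on the\\ Critical Momentum of the Bose Polaron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
Hinrichs and Lampart showed that the renormalized Bogoliubov--Fr\"ohlich Hamiltonian has a ground state at every subsonic total momentum, for every coupling strength. We give a short proof of this theorem. A Schur test for the resolvent shows that the projection of one fixed exponential vector onto the ground state space has norm at least one. The argument needs no HVZ theorem, no compactness in Fock space and no information on the domain of the renormalized operator.
\end{abstract}

\maketitle

\section{Introduction}

A particle that moves through a Bose--Einstein condensate more slowly than sound should feel no friction. Together with the phonons it drags along, it should form a stable quasi-particle, the Bose polaron. A standard description of this system is the Bogoliubov--Fr\"ohlich model, reviewed in \cite{GD16}. There, stability means that the Hamiltonian at fixed total momentum has a ground state. Numerical results indicate that stability is lost at large momentum \cite{Se21}.

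Hinrichs and Lampart \cite{HL24} proved that a ground state exists in the whole subsonic range, without cutoffs and at any coupling. The purpose of this letter is to give a simpler proof of their theorem. Beyond the definition of the Hamiltonian, it relies only on textbook facts about Fock space and selfadjoint operators.

\subsection{The Bogoliubov--Fr\"ohlich Polaron}

We take the impurity to have mass one. The parameters of the model are the speed of sound $\sfc>0$, a constant $\xi>0$ and the coupling $\sfg\ge0$. They determine the phonon energy and the form factor,
\begin{equation}
 \omega(k)\coloneqq\sqrt{\sfc^2|k|^2+\xi^2|k|^4},\qquad
 v(k)\coloneqq\sfg\,\frac{|k|}{\sqrt{\omega(k)}},\qquad
 v_\Lambda(k)\coloneqq\chr_{|k|<\Lambda}\,v(k).
\end{equation}
Let $\cF$ be the bosonic Fock space over $L^2(\R^3)$. We write $N=\dG(1)$ for the number operator, $\dG(\hat p)=\int k\,a_k^*a_k\,\dd k$ for the field momentum and $\ph(u)=a(u)+a^*(u)$ for the field operators. For $P\in\R^3$ and $\Lambda<\infty$, set
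\begin{equation}\label{eq:HL}
 H_\Lambda(P)\coloneqq\tfrac12\big(P-\dG(\hat p)\big)^2+\dG(\omega)-\ph(v_\Lambda).
\end{equation}
The interaction has the opposite sign in \cite{HL24}. The unitary $(-1)^N$ converts one convention into the other, for all $P$ and $\Lambda$ at once.

The functions $v_\Lambda$ and $\omega^{-1/2}v_\Lambda$ are square-integrable, so $\ph(v_\Lambda)$ is infinitesimally bounded relative to $H_0(P)$. Hence $H_\Lambda(P)$ is selfadjoint and bounded below, with the same domain and the same cores as $H_0(P)$. The Hamiltonian without cutoff is defined through Lampart's renormalization theorem, which we quote in its form at fixed momentum (cf.\ \cite[Proposition~1.1]{HL24}).

\begin{prop}[\cite{Lam20}]\label{prop:ren}
For suitable real numbers $\Sigma_\Lambda$ and every $P\in\R^3$, the operators $H_\Lambda(P)-\Sigma_\Lambda$ have a norm resolvent limit $H(P)$ as $\Lambda\to\infty$, which is selfadjoint and bounded below.
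\end{prop}

\subsection{Critical Momentum}

The critical momentum of the polaron is
\begin{equation}
 \Pc\coloneqq\sup\big\{|P| : \inf\sigma(H(P))\text{ is an eigenvalue of }H(P)\big\}.
\end{equation}
The result we prove is the following, which comprises Theorems~1.2 and~3.1 of \cite{HL24}.

\begin{thm}\label{thm:main}
Let $\sfg\ge0$ and $\sfc,\xi>0$. For every $P\in\R^3$ with $|P|<\sfc$, the operator $H(P)$ has a ground state. In particular,
\[ \Pc\ge\sfc. \]
\end{thm}
\begin{proof}
This is contained in the quantitative Theorem~\ref{thm:overlap} below.
\end{proof}

\begin{rem}
Proposition~\ref{prop:ren} serves only to define $H(P)$. Our proof applies to any selfadjoint operator that is bounded below and is a strong resolvent limit of the operators \eqref{eq:HL}, shifted by constants. It also makes no use of continuity or differentiability of $v$ and $\omega$.
\end{rem}

The obstacle to Theorem~\ref{thm:main} is that there is no spectral gap, so that minimizing sequences might tend weakly to zero. In \cite{HL24}, this is overcome by the compactness method of Griesemer, Lieb and Loss \cite{GLL01}. The phonons are given a mass $\kappa>0$, and ground states of the massive model are obtained from an HVZ theorem \cite{Mol05}. Estimates on the size and on the regularity of $k\mapsto a_k\psi$ then place these states in a set that is compact by \cite{HHS23}. To remove the mass, the massive model is renormalized too, and the explicit form of the renormalized domain is used to find a core on which $N$ is defined.

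We keep three ingredients of that proof: the mass, the pull-through formula and a lower bound on differences of ground state energies. All the other steps are replaced by one observation. Let $R$ be the resolvent of the regularized Hamiltonian at distance $\eps$ below its spectrum. For a strictly positive exponential vector $\Phi$, independent of the regularization, the pull-through formula gives the pointwise inequality
\begin{equation}\label{eq:idea}
 R\Phi\le\max\big\{\|R\Phi\|,\ \kappa^{-1}\|\Phi\|\big\}\,\Phi .
\end{equation}
Since $R$ preserves positivity, the Schur test bounds $\|R\|=1/\eps$ by the constant in \eqref{eq:idea}. For small $\eps$ this forces $\|\eps R\Phi\|\ge1$, so the projection of $\Phi$ onto the ground state space has norm at least one. This shows that the regularized operator has a ground state, and it is also a bound that survives strong resolvent limits.

The tools in this argument are classical. Positivity in the momentum representation goes back to Fr\"ohlich's work on the Nelson model \cite{Fro73,Fro74}. So do product bounds on the $n$-boson components of a ground state, see the discussion in \cite[Section~2]{DP13}. Inequality \eqref{eq:idea} is a version of these bounds that does not presuppose a ground state. Removing a regularization by means of a uniform overlap with a fixed vector is also an established strategy, used for instance by Spohn \cite{Spo98} together with functional integrals; see \cite{HP25,Pol26} for recent work on such overlaps. The step we have not found in the literature is to obtain the overlap from the product bound by a Schur test.

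Section~\ref{sec:reg} proves the positivity and the energy inequalities we need for the regularized model. Section~\ref{sec:existence} contains the argument just described.

\section{Regularization and Properties of the Bogoliubov--Fr\"ohlich Polaron}\label{sec:reg}

We first fix some notation. A vector $\psi\in\cF$ is a sequence of symmetric functions $\psi^{(n)}(K)$ of $K=(k_1,\dots,k_n)\in\R^{3n}$. Inequalities between vectors are meant pointwise, for every $n$ and almost every $K$. We write $s(K)=k_1+\dots+k_n$, and $K_j$ for the tuple $K$ with $k_j$ omitted. The exponential vector of $h\in L^2(\R^3)$ is given by
\[
 \Exp(h)^{(n)}(K)\coloneqq\frac{h^{\otimes n}(K)}{\sqrt{n!}},\qquad h^{\otimes n}(K)=h(k_1)\cdots h(k_n),\qquad h^{\otimes0}=1 .
\]
These vectors span a dense subspace of $\cF$, and $\langle\Exp(h),\Exp(h')\rangle=e^{\langle h,h'\rangle}$.

In this section, $\kappa>0$ and $\Lambda<\infty$ are fixed. Put $\omega_\kappa=\omega+\kappa$ and, for $P\in\R^3$,
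\begin{equation}
 \Hr(P)\coloneqq H_\Lambda(P)+\kappa N=T(P)-\ph(v_\Lambda),\qquad \Er(P)\coloneqq\inf\sigma(\Hr(P)).
\end{equation}
The two terms act by
\begin{equation}\label{eq:action}
\begin{aligned}
 (T(P)\psi)^{(n)}(K)&=\Big(\tfrac12|P-s(K)|^2+\sum_{j=1}^n\omega_\kappa(k_j)\Big)\psi^{(n)}(K),\\
 (\ph(v_\Lambda)\psi)^{(n)}(K)&=\sqrt{n+1}\int v_\Lambda(k)\psi^{(n+1)}(k,K)\,\dd k+\sum_{j=1}^n\frac{v_\Lambda(k_j)}{\sqrt n}\,\psi^{(n-1)}(K_j).
\end{aligned}
\end{equation}
The maximal domain $\cD=\cD(H_0(0))\cap\cD(N)$ of the multiplication operator $T(P)$ depends neither on $P$ nor on $\kappa$. Since $\ph(v_\Lambda)$ is bounded relative to $N^{1/2}$, the operator $\Hr(P)$ is selfadjoint on $\cD$ and bounded below.

The three lemmas of this section are known, and we include proofs to keep the letter self-contained. The first is Fr\"ohlich's positivity property, which we obtain by the usual Beurling--Deny argument.

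\begin{lem}\label{lem:pos}
Let $P\in\R^3$ and $\eps>0$. If $\eta\ge0$, then $(\Hr(P)-\Er(P)+\eps)^{-1}\eta\ge0$.
\end{lem}
\begin{proof}
Let $A=\Hr(P)-\Er(P)+\eps$ and $\psi=A^{-1}\eta$. As $A$ commutes with complex conjugation, $\psi$ is real. Its positive and negative parts $\psi_\pm$ lie in $\cD$, because $\cD$ is the domain of a multiplication operator. Using $\psi_+\psi_-=0$ and $v_\Lambda\ge0$, we get
\[
 0\le\langle\psi_-,\eta\rangle=-\langle\psi_-,\ph(v_\Lambda)\psi_+\rangle-\langle\psi_-,A\psi_-\rangle\le-\eps\|\psi_-\|^2 .
\]
Thus $\psi_-=0$.
\end{proof}

The second is Gross' inequality \cite{Gro72}. We give the standard Trotter product argument, phrased in terms of exponential vectors.

\begin{lem}\label{lem:gross}
For all $P\in\R^3$, we have $\Er(P)\ge\Er(0)$.
\end{lem}
\begin{proof}
Let $\fh$ be the real space of all $h\in L^2(\R^3)$ with $\overline{h(k)}=h(-k)$, and let
\[ \cC\coloneqq\{\lambda\Exp(h):\lambda>0,\ h\in\fh\}. \]
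Inner products in $\fh$ are real, so any two elements of $\cC$ have a positive inner product. Moreover, $\cC$ spans a dense subspace. Indeed, if $\psi\perp\cC$ and $h,h'\in\fh$, the entire function $z\mapsto\langle\psi,\Exp(h+zh')\rangle$ vanishes on $\R$ and hence at $z=i$. Since $\fh+i\fh=L^2(\R^3)$, this gives $\psi=0$.

The set $\cC$ is invariant under $U_x=e^{-ix\cdot\dG(\hat p)}$ for $x\in\R^3$, which replaces $h(k)$ by $e^{-ix\cdot k}h(k)$. It is also invariant under the semigroup of $L=\dG(\omega_\kappa)-\ph(v_\Lambda)$, because $\omega_\kappa$ and $v_\Lambda$ are real and even, and
\[
 e^{-tL}\Exp(h)=e^{\int_0^t\langle v_\Lambda,h_r\rangle\dd r}\Exp(h_t),\qquad
 h_t=e^{-t\omega_\kappa}h+(1-e^{-t\omega_\kappa})\frac{v_\Lambda}{\omega_\kappa}.
\]
To verify this formula, note that its right side $u(t)$ is continuous, equals $\Exp(h)$ at $t=0$, and satisfies $u'(t)=\big(\langle v_\Lambda,h_t\rangle+a^*(v_\Lambda-\omega_\kappa h_t)\big)u(t)=-Lu(t)$ for $t>0$.

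Let $\gamma_\tau$ be the centered Gaussian measure on $\R^3$ with variance $\tau$ in each coordinate. Then $e^{-\frac\tau2(P-\dG(\hat p))^2}=\int e^{ix\cdot P}U_x\,\gamma_\tau(\dd x)$. For $\eta\in\cC$, it follows that
\[
 \big\langle\eta,\big(e^{-\frac\tau2(P-\dG(\hat p))^2}e^{-\tau L}\big)^m\eta\big\rangle
 =\int e^{i(x_1+\dots+x_m)\cdot P}\big\langle\eta,U_{x_1}e^{-\tau L}\cdots U_{x_m}e^{-\tau L}\eta\big\rangle\prod_{j=1}^m\gamma_\tau(\dd x_j).
\]
The inner product under the integral is positive and independent of $P$, so the modulus of the integral is largest at $P=0$. With $\tau=t/m$ and $m\to\infty$, the left side tends to $\langle\eta,e^{-t\Hr(P)}\eta\rangle$ by Trotter's formula \cite[Theorem~VIII.31]{RS80}. Hence
\[
 \langle\eta,e^{-t\Hr(P)}\eta\rangle\le\langle\eta,e^{-t\Hr(0)}\eta\rangle\le e^{-t\Er(0)}\|\eta\|^2\qquad\text{for all }t>0.
\]
The spectral projection of $\Hr(P)$ for $(-\infty,\Er(0))$ therefore annihilates $\cC$, so it is zero.
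\end{proof}

The third lemma limits the energy that the polaron can release by giving up momentum. In \cite{HL24} it is derived from a result on convex functions, following \cite{LMS07}, and from a ground state at $P=0$. It can be read off directly from Lemma~\ref{lem:gross}.

\begin{lem}\label{lem:lip}
For all $P,q\in\R^3$, we have $\Er(P-q)-\Er(P)\ge-|P||q|$.
\end{lem}
\begin{proof}
For a unit vector $\psi\in\cD$, let $p_\psi=\langle\psi,\dG(\hat p)\psi\rangle$. Expanding the square gives
\[
 2\langle\psi,(\Hr(P)-\Er(0))\psi\rangle=|P-p_\psi|^2+b_\psi
\]
with $b_\psi$ independent of $P$. Lemma~\ref{lem:gross} at $P=p_\psi$ shows that $b_\psi\ge0$. Thus
\[
 d(P)\coloneqq\sqrt{2(\Er(P)-\Er(0))}=\inf_\psi\sqrt{|P-p_\psi|^2+b_\psi}
\]
is an infimum of $1$-Lipschitz functions, and so is $1$-Lipschitz. As $d(0)=0$, we have $d(P)\le|P|$ and
\[
 \Er(P-q)-\Er(P)=\tfrac12d(P-q)^2-\tfrac12d(P)^2\ge d(P)\big(d(P-q)-d(P)\big)\ge-|P||q|.\qedhere
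\]
\end{proof}

\section{Existence of Ground States}\label{sec:existence}

From now on, $P$ is fixed with $|P|<\sfc$. Since $\omega(k)\ge\sfc|k|$, we have
\[
 w(k)\coloneqq\omega(k)-|P||k|\ge(1-|P|/\sfc)\,\omega(k).
\]
The function $v/\omega$ is $O(|k|^{-1/2})$ at the origin and $O(|k|^{-2})$ at infinity, so $v/w\in L^2(\R^3)$. We can therefore choose $f\in L^2(\R^3)$ such that
\begin{equation}\label{eq:f}
 f>0\qquad\text{and}\qquad v\le wf\qquad\text{almost everywhere},
\end{equation}
for example $f(k)=v(k)/w(k)+e^{-|k|}$. We set $\Phi\coloneqq\Exp(f)$. This vector is strictly positive and depends neither on $\kappa$ nor on $\Lambda$.

If $A$ is selfadjoint and bounded below, let $\Pi(A)$ denote the orthogonal projection onto the possibly trivial space $\ker(A-\inf\sigma(A))$. Our goal is the following bound.

\begin{thm}\label{thm:overlap}
We have $\|\Pi(H(P))\Phi\|\ge1$. In particular, $H(P)$ has a ground state.
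\end{thm}

We begin with the pointwise inequality \eqref{eq:idea}.

\begin{lem}\label{lem:dom}
Let $\kappa,\eps>0$ and $\Lambda<\infty$, and put
\begin{equation}\label{eq:RM}
 R\coloneqq(\Hr(P)-\Er(P)+\eps)^{-1},\qquad M\coloneqq\max\big\{\|R\Phi\|,\ \kappa^{-1}\|\Phi\|\big\}.
\end{equation}
Then $R\Phi\le M\Phi$.
\end{lem}
\begin{proof}
Let $\psi=R\Phi$, which is nonnegative by Lemma~\ref{lem:pos}. For $K\in\R^{3n}$, define $a_K=a_{k_1}\cdots a_{k_n}$ componentwise by
\[
 (a_K\psi)^{(m)}\coloneqq\sqrt{(n+m)!/m!}\;\psi^{(n+m)}(K,\,\cdot\,).
\]
For almost every $K$, each of these functions is square-integrable. We show by induction on $n$ that
\begin{equation}\label{eq:ind}
 a_K\psi\in\cD\qquad\text{and}\qquad\|a_K\psi\|\le Mf^{\otimes n}(K)\qquad\text{for almost every }K\in\R^{3n}.
\end{equation}
This proves the lemma, because the vacuum component of $a_K\psi$ is $\sqrt{n!}\,\psi^{(n)}(K)$.

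For $n=0$, \eqref{eq:ind} holds by the definition of $M$. Let $n\ge1$, and apply $a_K$ to the equation $(\Hr(P)-\Er(P)+\eps)\psi=\Phi$. By \eqref{eq:action} and $a_K\Phi=f^{\otimes n}(K)\Phi$, we obtain the pull-through formula
\begin{equation}\label{eq:pull}
 \Big(T(P-s(K))-\ph(v_\Lambda)-\Er(P)+\eps+\sum_{j=1}^n\omega_\kappa(k_j)\Big)a_K\psi
 =f^{\otimes n}(K)\Phi+\sum_{j=1}^nv_\Lambda(k_j)\,a_{K_j}\psi,
\end{equation}
which holds in each component, for almost every $K$.

We first check the domain. By the induction hypothesis, $a_{K_1}\psi\in\cD\subset\cD(N)$. The identity $\int\|(N+1)^{1/2}a_k\eta\|^2\dd k=\|N\eta\|^2$ then shows that $a_K\psi=a_{k_1}a_{K_1}\psi$ lies in $\cD(N^{1/2})$ for almost every $K$. So all terms in \eqref{eq:pull} other than $T(P-s(K))a_K\psi$ belong to $\cF$. This term must then belong to $\cF$ too, which means that $a_K\psi\in\cD$.

By Lemma~\ref{lem:lip}, the operator on the left of \eqref{eq:pull} is bounded below on $\cD$ by
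\[
 -|P||s(K)|+\sum_{j=1}^n\omega_\kappa(k_j)\ \ge\ \kappa+\sum_{j=1}^nw(k_j).
\]
By $\|\Phi\|\le\kappa M$, the inequality $0\le v_\Lambda\le wf$ and the induction hypothesis, the right side of \eqref{eq:pull} has norm at most
\[
 \Big(\kappa+\sum_{j=1}^nw(k_j)\Big)Mf^{\otimes n}(K).
\]
Dividing the second bound by the first gives \eqref{eq:ind}.
\end{proof}

The Schur test turns this upper bound into a lower bound on the overlap.

\begin{prop}\label{prop:massive}
For all $\kappa>0$ and $\Lambda<\infty$, we have $\|\Pi(\Hr(P))\Phi\|\ge1$.
\end{prop}
\begin{proof}
Let $R$ and $M$ be as in \eqref{eq:RM}, and suppose that $0\le\eta\le C\Phi$ for some constant $C$. Lemmas~\ref{lem:pos} and~\ref{lem:dom} give $0\le R^m\eta\le CM^m\Phi$, and so $\|R^m\eta\|\le CM^m\|\Phi\|$, for all $m\in\mathbb N$. By the spectral theorem, $\chr_{(M,\infty)}(R)\eta=0$. Such vectors $\eta$ span a dense subspace: since $\Phi$ is strictly positive, every $\psi\ge0$ is the limit of $\min\{\psi,C\Phi\}$ as $C\to\infty$. Consequently,
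\[
 \eps^{-1}=\|R\|\le M=\max\big\{\|R\Phi\|,\ \kappa^{-1}\|\Phi\|\big\}.
\]
For $\eps<\kappa/\|\Phi\|$, this implies $\|\eps R\Phi\|\ge1$. As $\eps\downarrow0$, the operators $\eps R$ converge strongly to $\Pi(\Hr(P))$, again by the spectral theorem, and the claim follows.
\end{proof}

Both regularizations are removed by the following standard semicontinuity property.

\begin{lem}\label{lem:limit}
Let $A_j$, $j\in\mathbb N$, and $A$ be selfadjoint operators on $\cF$, each bounded below. If $A_j\to A$ in the strong resolvent sense, then
\[ \|\Pi(A)\Phi\|\ge\limsup_{j\to\infty}\|\Pi(A_j)\Phi\|. \]
\end{lem}
\begin{proof}
Under strong resolvent convergence, $\chi(A_j)\to\chi(A)$ strongly for every bounded continuous function $\chi$, and every point of $\sigma(A)$ is a limit of points $\lambda_j\in\sigma(A_j)$ \cite[Theorems~VIII.20(b) and~VIII.24(a)]{RS80}. Let $E=\inf\sigma(A)$ and $\delta>0$, and choose a continuous $\chi$ with $\chr_{(-\infty,E+\delta]}\le\chi\le\chr_{(-\infty,E+2\delta]}$. For large $j$ we have $\inf\sigma(A_j)\le E+\delta$, and thus
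\[
 \limsup_{j\to\infty}\|\Pi(A_j)\Phi\|\le\lim_{j\to\infty}\|\chi(A_j)\Phi\|=\|\chi(A)\Phi\|\le\|\chr_{[E,E+2\delta]}(A)\Phi\|.
\]
The right side tends to $\|\Pi(A)\Phi\|$ as $\delta\downarrow0$.
\end{proof}

It remains to take the two limits, starting with the mass.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:overlap}}]
Fix $\Lambda<\infty$. Truncating the particle number shows that $\cD$ is a core for $H_0(P)$, and hence for $H_\Lambda(P)$. For $\psi\in\cD$, we have $\Hr(P)\psi\to H_\Lambda(P)\psi$ as $\kappa\downarrow0$. Convergence on a common core implies strong resolvent convergence \cite[Theorem~VIII.25(a)]{RS80}, so Proposition~\ref{prop:massive} and Lemma~\ref{lem:limit} yield
\[
 \|\Pi(H_\Lambda(P)-\Sigma_\Lambda)\Phi\|=\|\Pi(H_\Lambda(P))\Phi\|\ge1 .
\]
By the definition of $H(P)$, we may apply Lemma~\ref{lem:limit} once more, now with $\Lambda\to\infty$. This gives $\|\Pi(H(P))\Phi\|\ge1$, and $\Pi(H(P))\Phi$ is the desired ground state.
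\end{proof}

\end{document}
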